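\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\symd}{\mathbin{\triangle}}
\newcommand{\given}{\mid}
\newcommand{\res}{\restriction}
\newcommand{\sh}[1]{\rightsquigarrow_{#1}}

\begin{document}

\title[An elementary proof of the factor theorem]{An elementary proof of the Sinai--Seward factor theorem}
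\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinai's factor theorem, Bernoulli shift, Rokhlin entropy, maximal coupling}
\subjclass[2020]{37A35, 37A15}

\begin{abstract}
Seward proved that a free ergodic action of a countably infinite group factors onto every Bernoulli shift whose base entropy is at most the Rokhlin entropy of the action. We give a short proof from the definitions, which does not assume Sinai's theorem for $\Z$. We also recover the relative, non-free, perturbative, and non-ergodic forms of the theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countably infinite group and let $(L,\lambda)$ be a standard probability space. Translation of coordinates, $(g\cdot y)(t)=y(g^{-1}t)$, preserves the product measure on $L^G$, and the resulting action $G\acts(L^G,\lambda^G)$ is the \emph{Bernoulli shift} with base $(L,\lambda)$. We write $\sH(L,\lambda)$ for the Shannon entropy of the base, taken to be infinite when $\lambda$ is not purely atomic.

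In 1962 Sinai showed that a free ergodic probability-measure-preserving (p.m.p.) action of $\Z$ factors onto $(L^\Z,\lambda^\Z)$ as soon as its Kolmogorov--Sinai entropy is at least $\sH(L,\lambda)$ \cite{Si62}. Thouvenot gave a relative and perturbative version \cite{Th75}, Kieffer and Rahe a non-ergodic version \cite{KR81}, and Ornstein and Weiss a version for amenable groups \cite{OW87}.

For an ergodic action of an arbitrary countable group, the \emph{Rokhlin entropy} $h_G(X,\mu)$ is the infimum of the Shannon entropies of the countable generating partitions \cite{S19}. With this notion Seward extended Sinai's theorem to all countably infinite groups.

\begin{thm}[Seward \cite{S20}] \label{thm:intro}
Suppose that $G$ is countably infinite, that $G\acts(X,\mu)$ is a free ergodic p.m.p.\ action, and that $\sH(L,\lambda)\le h_G(X,\mu)$. Then $G\acts(L^G,\lambda^G)$ is a factor of $G\acts(X,\mu)$.
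\end{thm}

Seward's proof, the only one known to us, is a reduction to $\Z$. It divides the orbit relation smoothly into aperiodic hyperfinite pieces, applies refined forms of the theorems of Thouvenot and Kieffer--Rahe to two transformations in the full group, and reaches the case of equal entropies through a Cauchy sequence of perturbations. It also draws on a theorem of Seward and Tucker-Drob \cite{ST16} and on a formula for the Rokhlin entropy of inverse limits \cite{AS21}.

We prove Theorem \ref{thm:intro} with none of these tools. We need only conditional expectations and the basic properties of Shannon entropy. In particular, taking $G=\Z$ gives a proof of Sinai's theorem without the Rokhlin lemma or the Shannon--McMillan--Breiman theorem.

The main observation is that the sharp theorem follows from a qualitative one: \emph{positive relative entropy yields some non-trivial independent Bernoulli factor, however small}. Suppose, for example, that we want a set of measure $p\le 1/2$ with independent translates, where $\sH(p,1-p)\le h_G(X,\mu)$. Among the sets of measure at most $p$ with independent translates, take a maximal one $A$. If $\mu(A)<p$, then the action has positive entropy relative to the factor generated by $A$. So there is a small set $B$ whose translates are independent of one another and of that factor, and $A\cup B$ contradicts maximality.

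The qualitative statement allows us to waste almost all of the entropy, so a crude construction proves it. Fix a set $C$ that cannot be recovered from any set of small measure. Each point of a sparse set simulates a coin toss by reading unused values of $1_C$ along its orbit. It makes a guess before each reading, and a wrong guess settles its coin. Wrong guesses are therefore rare. If some coins were never settled, then all of $1_C$ would be read, and $C$ could be recovered from a small set of errors.

Theorem \ref{thm:intro} is obtained in Section \ref{sec:factor}, directly in its relative form for actions that need not be free (Theorem \ref{thm:main}). Section \ref{sec:further} adds the perturbative and non-ergodic forms (Theorems \ref{thm:pert} and \ref{thm:nonerg}). Together these give Theorems 9.1--9.3 of \cite{S20} in full. The perturbative statement alone uses a known property of Rokhlin entropy, its sub-additivity.

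Several ingredients come from earlier work. From \cite{S20} we take the idea of defining a past by a real-valued function measurable in a factor of small entropy, the device of moving mass to the heaviest symbol, and the treatment of infinite entropy by countably many independent bits. Pasts given by random real labels go back to Kieffer \cite{Ki75}, and Lemmas \ref{lem:predict} and \ref{lem:pastent} are variants of Seward's entropy bounds in \cite{S16} and \cite[Section 8]{S20}. Lemma \ref{lem:clock} is a weak form of the Seward--Tucker-Drob theorem, for which we give a direct proof. Coupling one coordinate at a time is a classical method of Ornstein \cite{Or70} and Marton \cite{Ma86}. Our coin simulation is related to the interval algorithm of Han and Hoshi \cite{HH97}, and simulators that search an orbit for unused bits appear, for independent sources over $\Z$, in work of Harvey, Holroyd, Peres, and Romik \cite{HHPR07}. We have not found the maximality argument, or the termination argument of Lemma \ref{lem:sparse}, in the literature.

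\section{Preliminaries} \label{sec:prelim}

Except in Theorem \ref{thm:nonerg}, $G\acts(X,\mu)$ is an ergodic p.m.p.\ action on a standard probability space, and it is \emph{aperiodic}: almost every orbit is infinite. Thus $\mu$ has no atoms. We ignore null sets, and logarithms are natural. Fix a countable algebra $\cA$ that generates the Borel $\sigma$-algebra of $X$.

A \emph{partition} is a measurable map $\xi:X\to\N=\{0,1,\ldots\}$, and a set is identified with its indicator function. We write $\dist(\xi)$ for the law of $\xi$, and $\xi\res S$ for the partition equal to $\xi$ on $S$ and to $0$ elsewhere. If $\sum_n\sH(\beta_n)<\infty$, then $\bigvee_n\beta_n$ is a countable partition of entropy at most $\sum_n\sH(\beta_n)$. (By Borel--Cantelli, almost every point lies in the largest cell of $\beta_n$ for all large $n$.) We set $\sH_2(t)=\sH(t,1-t)$.

For a $G$-invariant $\sigma$-algebra $\cF$ and a partition or collection of sets $\xi$, let $\cF[\xi]$ be the $G$-invariant $\sigma$-algebra that they generate. Define
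$$h_G(\xi\given\cF)=\inf_{\beta\,:\,\xi\subseteq\cF[\beta]}\sH(\beta\given\cF),\qquad h^*(\xi\given\cF)=\inf_{\beta\,:\,\xi\subseteq\cF[\beta]}\sH(\beta),$$
where $\beta$ ranges over partitions. When $\xi$ is the whole Borel $\sigma$-algebra we write $h_G(X,\mu\given\cF)$ and $h^*(X\given\cF)$. The first quantity is relative Rokhlin entropy. Since $h_G\le h^*$, it is enough to prove the factor theorem for $h^*$.

\begin{lem} \label{lem:basic}
Let $\cF$ be a $G$-invariant $\sigma$-algebra.
\begin{enumerate}
\item[\rm (i)] $h^*(\xi\given\cF)\le\sH(\beta)+h^*(\xi\given\cF[\beta])$ for every $\xi$ and every partition $\beta$.
\item[\rm (ii)] If $h^*(X\given\cF)>0$, then $h^*(C\given\cF)>0$ for some $C\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). If $\xi\subseteq\cF[\beta][\gamma]$, then $\xi\subseteq\cF[\beta\vee\gamma]$.

(ii). Otherwise choose partitions $\beta_C$ with $C\in\cF[\beta_C]$ and with $\sum_{C\in\cA}\sH(\beta_C)$ arbitrarily small, and take their join.
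\end{proof}

Probability vectors are indexed by $\N$. We write $e_i$ for the point mass at $i$ and $|\cdot|$ for the $\ell^1$-norm. The notation $a\preceq p$ means that $a_i\le p_i$ for every $i\ge1$.

\begin{lem} \label{lem:gibbs}
If $p_0=\max_ip_i$, $\sH(p)<\infty$, $a\preceq p$, and $a\neq p$, then $\sH(a)<\sH(p)$.
\end{lem}

\begin{proof}
Summing over the support of $p$, Gibbs' inequality gives
\begin{equation*}
\sH(a)<-\sum_ia_i\log p_i=\sH(p)-\sum_{i\ge1}(p_i-a_i)\log\frac{p_0}{p_i}\le\sH(p).\qedhere
\end{equation*}
\end{proof}

A \emph{clock} is a uniformly distributed function $f:X\to[0,1)$ that is injective on almost every orbit.

\begin{lem} \label{lem:clock}
For every $\epsilon>0$ there is a partition $\beta$ with $\sH(\beta)<\epsilon$ and a clock that is measurable with respect to the translates of $\beta$.
\end{lem}

\begin{proof}
Let $m$ be the product of $\mu$ with a fully supported probability measure on $G$, and let $N_0=\{(x,g):gx\ne x\}$. Say that $A\subseteq X$ \emph{separates} $(x,g)$ if $tx\in A$ and $tgx\notin A$ for some $t\in G$. We claim that for each measurable $N\subseteq N_0$ there are sets $A\in\cA$ of arbitrarily small measure that separate at least one eighth of $N$, as measured by $m$.

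Take $B\in\cA$ of small positive measure. By ergodicity there is a measurable map $t:X\to G$ with $t(x)x\in B$ almost everywhere. For $(x,g)\in N$ the points $t(x)x$ and $t(x)gx$ are distinct, so some finite partition into sets of $\cA$ places them in different cells for at least half of $N$. Form a set $R$ by keeping each cell independently with probability $1/2$. Each pair in that half is separated by $B\cap R$ with probability at least $1/4$. Hence some outcome $A=B\cap R$ satisfies the claim.

Apply the claim repeatedly to the set of pairs not yet separated. We obtain sets $A_n$ with $\sH(A_n)<2^{-n-1}\epsilon$ that together separate almost all of $N_0$. Put $\beta=\bigvee_nA_n$. The map $x\mapsto(1_{A_n}(tx))_{n\in\N,\,t\in G}$ is injective on almost every orbit. Its law has no atoms, because in an aperiodic action a set meeting each orbit at most once is null. Compose this map with a Borel injection into $\R$, and then with the distribution function of the resulting random variable. This gives a clock.
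\end{proof}

\section{Bernoulli partitions and fields} \label{sec:fields}

Let $\cS$ be the $G$-invariant $\sigma$-algebra generated by the sets $\{x:gx=x\}$, $g\in G$. It is trivial when the action is free.

\begin{defn} \label{defn:bern}
Let $\Sigma$ be a $G$-invariant $\sigma$-algebra. A map $\alpha:X\to L$ is \emph{$G$-Bernoulli over $\Sigma$ with law $\lambda$} if, for all $g_1,\ldots,g_n\in G$, the conditional law of $(\alpha(g_jx))_{j\le n}$ given $\Sigma\vee\cS$ equals $\lambda^n$ on the set where $g_1x,\ldots,g_nx$ are distinct.
\end{defn}

This restates \cite[Definition 3.2]{S20}. For a free action it says that $x\mapsto(\alpha(g^{-1}x))_{g\in G}$ is a factor map onto $(L^G,\lambda^G)$ and is independent of $\Sigma$. In general the image is the non-free Bernoulli shift with the stabilizer type of $X$, and the independence is relative to $\cS$.

A $G$-invariant $\sigma$-algebra that measures a clock $f$ contains $\cS$, since $gx=x$ exactly when $f(gx)=f(x)$. Lemmas \ref{lem:basic}(i) and \ref{lem:clock} therefore give
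\begin{equation} \label{eqn:stab}
h^*(X\given\Sigma\vee\cS)=h^*(X\given\Sigma).
\end{equation}
\emph{In all remaining definitions, lemmas, and propositions, $\Sigma$, $\cF$, and $\cF'$ denote $G$-invariant $\sigma$-algebras containing $\cS$.}

A \emph{field} is a measurable map $q$ from $X$ to probability vectors. One should picture each point $x$ as waiting to draw a label from $q(x)$, independently of the rest of its orbit. We regard a partition $\alpha$ as the field $x\mapsto e_{\alpha(x)}$, and a function $s:X\to[0,1]$ as the field $(1-s)e_0+se_1$.

\begin{defn}
For fields $q$ and $q'$, write $q\sh{\cF}q'$ if $q$ is $\cF$-measurable and, for all $g_1,\ldots,g_n\in G$ and $i_1,\ldots,i_n\in\N$,
\begin{equation} \label{eqn:prod}
\Ex\Big(\prod_{j=1}^nq'_{i_j}\circ g_j\;\Big|\;\cF\Big)=\prod_{j=1}^nq_{i_j}\circ g_j
\end{equation}
on the set where $g_1x,\ldots,g_nx$ are distinct. A partition $\alpha$ with $q\sh{\cF}\alpha$ is a \emph{sample of $q$ over $\cF$}.
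\end{defn}

A sample of $q$ has law $\int q\,d\mu$. The samples over $\Sigma$ of a constant field $p$ are exactly the partitions that are $G$-Bernoulli over $\Sigma$ with law $p$.

\begin{lem} \label{lem:rules}
The relation $\rightsquigarrow$ has the following properties.
\begin{enumerate}
\item[\rm (i)] If $\cF\subseteq\cF'$ and $q\sh{\cF}q'\sh{\cF'}q''$, then $q\sh{\cF}q''$.
\item[\rm (ii)] If $q\sh{\cF}q'$ and $K(x)$ is a stochastic matrix depending $\cF$-measurably on $x$, then $qK\sh{\cF}q'K$. In particular, on any set in $\cF$ we may overwrite both $q$ and $q'$ by the same $\cF$-measurable field.
\item[\rm (iii)] If $q\sh{\cF}q'$ and $g\in G$, then $q\circ g\sh{\cF}q'\circ g$.
\item[\rm (iv)] The relation $\sh{\cF}$ is closed under almost everywhere convergence of both fields.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the tower property. For (ii), expand the product in (\ref{eqn:prod}) and take the entries of each $K\circ g_j$ outside the conditional expectation. For (iii), replace each $g_j$ by $gg_j$. Part (iv) is bounded convergence.
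\end{proof}

\section{The past of a partition} \label{sec:past}

In this section $f$ is an $\cF$-measurable clock and $\xi$ is a finite partition. The \emph{past of $\xi$ over $\cF$} is the $\sigma$-algebra $\sP\subseteq\cF[\xi]$ generated by $\cF$ and the sets
$$P_{g,i}=\{x:f(gx)<f(x)\text{ and }\xi(gx)=i\},\qquad g\in G,\ i\in\N.$$
The sets with $i\ge1$ suffice. Define $\sP_n$ in the same way, with $f_n=\lfloor2^nf\rfloor$ in place of $f$. The sets $\{f_n\circ g<f_n\}\in\cF$ increase to $\{f\circ g<f\}$, so the $\sigma$-algebras $\sP_n$ increase and generate $\sP$. Comparing generators with $i\ge1$, we see that for every $j$
\begin{equation} \label{eqn:trace}
\sP_n\text{ and }\cF\big[\xi\res\{f_n<j\}\big]\text{ have the same trace on }\{f_n=j\}.
\end{equation}

In the next lemma every point reads its own value of $\xi$ and updates its distribution by a maximal coupling. No two points of an orbit read at the same time, and so independence is preserved exactly.

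\begin{lem} \label{lem:read}
Let $r$ be the conditional law of $\xi$ given $\sP$, and let $q$ be an $\cF$-measurable field. There is a $(\sP\vee\xi)$-measurable field $q'$ such that
\begin{enumerate}
\item[\rm (i)] $q\sh{\cF}q'$;
\item[\rm (ii)] $q'(x)=e_i$ whenever $\xi(x)=i$ and $r_i(x)\le q_i(x)$;
\item[\rm (iii)] $\int q'_{\xi(x)}(x)\,d\mu(x)\ge1-\frac12\int|q-r|\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\frac12|q-r|=1-\sum_i\min(q_i,r_i)$. Let $v$ be the probability vector $(q-r)^+/d$, with $v=e_0$ where $d=0$. On $\{\xi=i\}$, where $r_i>0$, define
$$q'=w_ie_i+(1-w_i)v,\qquad w_i=\min(1,q_i/r_i).$$
Then (ii) holds. Since $r_iw_i=\min(q_i,r_i)$, we also get (iii) and
\begin{equation} \label{eqn:mart}
\Ex(q'\given\sP)=\min(q,r)+dv=q.
\end{equation}

Fix $g\in G$ and let $Y=\{f\circ g<f\}$. We have $Y\cap g^{-1}\{\xi=i\}=P_{g,i}$ and
$$Y\cap g^{-1}P_{t,i}=Y\cap\{f\circ tg<f\circ g\}\cap P_{tg,i}.$$
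These sets lie in $\sP$, and $\cF$ is invariant. Hence $1_Y\cdot(q'\circ g)$ is $\sP$-measurable.

We now prove (\ref{eqn:prod}) by induction on $n$, the case $n=0$ being trivial. The set where the points $g_jx$ are distinct splits into $n$ sets in $\cF$, according to which $f(g_jx)$ is largest. By symmetry we need only consider the set $D$ on which $f(g_nx)$ is largest, and by invariance we may assume that $g_n=1_G$. Then $u=1_D\prod_{j<n}q'_{i_j}\circ g_j$ is $\sP$-measurable by the previous paragraph. Conditioning first on $\sP$ and using (\ref{eqn:mart}), we obtain
$$\Ex(u\,q'_{i_n}\given\cF)=\Ex(u\,q_{i_n}\given\cF)=q_{i_n}\,\Ex(u\given\cF).$$
The inductive hypothesis finishes the proof.
\end{proof}

A set that is predicted from its past can be recovered from a record of the errors.

\begin{lem} \label{lem:predict}
Let $C\subseteq S\in\cF$, and let $P\subseteq S$ belong to the past of $C$ over $\cF$. For every $\eta>0$ there is a set $E\subseteq S$ with $\mu(E)<\mu(C\symd P)+\eta$ and $C\in\cF[E]$.
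\end{lem}

\begin{proof}
Choose $n$ and $P'\in\sP_n$ with $P'\subseteq S$ and $\mu(P\symd P')<\eta$, and put $E=C\symd P'$. Suppose that $C\cap\{f_n<j\}\in\cF[E]$, as is true for $j=0$. By (\ref{eqn:trace}) we have $P'\cap\{f_n=j\}\in\cF[E]$. Since $C=E\symd P'$, it follows that $C\cap\{f_n<j+1\}\in\cF[E]$. After $2^n$ steps we get $C\in\cF[E]$.
\end{proof}

\section{A small Bernoulli factor} \label{sec:small}

We first toss coins on a sparse set.

\begin{lem} \label{lem:sparse}
Suppose that $\cF$ measures a clock, that $0<c\le1/2$, and that $C$ is a set with $h^*(C\given\cF)\ge\sH_2(c)$. Then every $\cF$-measurable $s:X\to[0,1]$ with $\mu(0<s<1)<c$ has a sample over $\cF$.
\end{lem}

\begin{proof}
Enumerate $G$ as $g_0,g_1,\ldots$. At stage $k$, each point $x$ whose coin is unsettled will read $1_C(g_kx)$, unless that value has already been read.

Formally, start with $\cF_0=\cF$ and $s_0=s$. Given $\cF_k$ and an $\cF_k$-measurable $s_k:X\to[0,1]$, put
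$$U_k=\{0<s_k<1\},\quad S_k=g_kU_k\setminus\bigcup_{j<k}S_j,\quad C_k=C\cap S_k,\quad\cF_{k+1}=\cF_k[C_k].$$
Note that $S_k\in\cF_k$. Apply Lemma \ref{lem:read} over $\cF_k$ to the partition $C_k$ and the field $s_k\circ g_k^{-1}$, and call the resulting field $s_{k+1}\circ g_k^{-1}$. Then $s_{k+1}$ is $\cF_{k+1}$-measurable. Lemma \ref{lem:rules} gives $s_k\sh{\cF_k}s_{k+1}$, and hence $s\sh{\cF}s_k$ for all $k$.

Since $\Ex(s_{k+1}\given\cF_k)=s_k$, we have $s_{k+1}=s_k$ outside $U_k$. So the sets $U_k$ decrease to some set $U$. If $U$ is null, then $s_k$ converges to an indicator function, which is the required sample by Lemma \ref{lem:rules}(iv).

Suppose instead that $\mu(U)>0$. The disjoint sets $S_k$ cover $\bigcup_kg_kU$, which is all of $X$ by ergodicity. Let $r_k$ be the conditional probability of $C_k$ given its past over $\cF_k$, and consider the guess
$$P_k=\{r_k>s_k\circ g_k^{-1}\}.$$
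This set belongs to that past, and $P_k\subseteq S_k$ because $r_k$ vanishes outside $S_k$. Lemma \ref{lem:read}(ii) applies with $i=1$ on $C_k\setminus P_k$ and with $i=0$ on $P_k\setminus C_k$. Thus every wrong guess settles a coin:
$$C_k\symd P_k\subseteq g_k(U_k\setminus U_{k+1}).$$
Consequently $\sum_k\mu(C_k\symd P_k)\le\mu(U_0)<c$. By Lemma \ref{lem:predict} there are sets $E_k\subseteq S_k$ with $C_k\in\cF_k[E_k]$ whose union $E$ has measure less than $c$.

If $\cF_k\subseteq\cF[E]$, then $E_k=E\cap S_k\in\cF[E]$, and so $\cF_{k+1}\subseteq\cF[E]$. By induction $C=\bigcup_kC_k\in\cF[E]$. But $\sH(E)<\sH_2(c)\le h^*(C\given\cF)$, a contradiction.
\end{proof}

Coins that rarely show heads have little entropy, so we can repeat the construction until every point has one. The clock can then be forgotten.

\begin{prop} \label{prop:small}
Let $n\ge4$ and let $C$ be a set with $h^*(C\given\Sigma)\ge3\sH_2(2/n)$. Then every $\Sigma$-measurable $s:X\to[0,1/n]$ has a sample over $\Sigma$.
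\end{prop}

\begin{proof}
Take $\beta$ and a clock $f$ from Lemma \ref{lem:clock} with $\sH(\beta)<\sH_2(2/n)$, and put $\cF=\Sigma[\beta]$. For $0\le j\le n$ we construct sets $B_j\subseteq\{f<j/n\}$ such that
$$s\sh{\cF}s_j,\qquad\text{where }s_j=1_{B_j}+s\cdot1_{\{f\ge j/n\}}.$$
Start with $B_0=\varnothing$. Given $B_j$ with $j<n$, we have $\mu(B_j)\le\int s\,d\mu\le1/n$. So Lemma \ref{lem:basic}(i) gives $h^*(C\given\cF[B_j])\ge\sH_2(2/n)$. The set $D=\{j/n\le f<(j+1)/n\}$ has measure $1/n$, so by Lemma \ref{lem:sparse} the function $s\cdot1_D$ has a sample $B\subseteq D$ over $\cF[B_j]$. Put $B_{j+1}=B_j\cup B$. Overwriting by $s_j$ outside $D$ gives $s_j\sh{\cF[B_j]}s_{j+1}$, and therefore $s\sh{\cF}s_{j+1}$.

The set $B_n$ is a sample of $s$ over $\cF$, and hence over $\Sigma$.
\end{proof}

\section{The factor theorem} \label{sec:factor}

Say that a partition $\alpha'$ \emph{extends} $\alpha$ if the two agree on $\{\alpha\ne0\}$. For Theorem \ref{thm:intro} the next proposition is needed only with $q$ constant and $\alpha_0\equiv0$.

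\begin{prop} \label{prop:grow}
Let $q$ be a $\Sigma$-measurable field whose mean $p=\int q\,d\mu$ satisfies $p_0=\max_ip_i$, $\sH(p)<\infty$, and $\sH(p)\le h^*(X\given\Sigma)$. Call a partition \emph{admissible} if it is a sample over $\Sigma$ of some field $a\preceq q$. Then every admissible partition $\alpha_0$, for instance $\alpha_0\equiv0$, extends to a sample of $q$ over $\Sigma$.
\end{prop}

\begin{proof}
Given an admissible $\alpha_t$, choose an admissible extension $\alpha_{t+1}$ for which $\mu(\alpha_{t+1}\ne0)$ is within $2^{-t}$ of the supremum over all such extensions. The partitions $\alpha_t$ converge pointwise, and their fields converge monotonically in each coordinate. By Lemma \ref{lem:rules}(iv) the limit $\alpha$ is a sample of a field $a\preceq q$. By construction it has no proper admissible extension.

Suppose that $a\ne q$, and fix $i\ge1$ with $\mu(a_i<q_i)>0$. Lemma \ref{lem:gibbs} gives $\sH(\alpha)<\sH(p)$. By Lemma \ref{lem:basic} there is then a set $C\in\cA$ with $h^*(C\given\Sigma[\alpha])>0$. So for large $n$, Proposition \ref{prop:small} provides a sample $B$ of
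$$s=(q_i-a_i)/n$$
over $\Sigma[\alpha]$. Let $\alpha'$ equal $i$ on $B\cap\{\alpha=0\}$ and equal $\alpha$ elsewhere.

Let $K(x)$ be the stochastic matrix that changes $0$ to $i$ with probability $s(x)$ and makes no other change. The label $\alpha'(x)$ is obtained from $1_B(x)$ by a $\Sigma[\alpha]$-measurable rule, and this rule carries the field $s$ to $\alpha K$. Two applications of Lemma \ref{lem:rules}(ii) thus give
$$aK\sh{\Sigma}\alpha K\sh{\Sigma[\alpha]}\alpha'.$$
Since $(aK)_i=a_i+sa_0\le q_i$, the extension $\alpha'$ is admissible. Finally $a_0\ge q_i-a_i$, so
\begin{equation} \label{eqn:gain}
\mu(\alpha'\ne\alpha)=\int sa_0\,d\mu\ge\frac1n\int(q_i-a_i)^2\,d\mu>0.
\end{equation}
This contradicts the maximality of $\alpha$.
\end{proof}

\begin{thm}[The relative factor theorem] \label{thm:main}
Let $G\acts(X,\mu)$ be an aperiodic ergodic p.m.p.\ action, and let $\Sigma$ be any $G$-invariant $\sigma$-algebra. If $\sH(L,\lambda)\le h_G(X,\mu\given\Sigma)$, then some map $\alpha:X\to L$ is $G$-Bernoulli over $\Sigma$ with law $\lambda$.
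\end{thm}

\begin{proof}
We use only that $\sH(L,\lambda)\le h^*(X\given\Sigma)$, so by (\ref{eqn:stab}) we may assume that $\cS\subseteq\Sigma$. If $\sH(L,\lambda)<\infty$, list the atoms of $\lambda$ with a heaviest one first, and apply Proposition \ref{prop:grow} to the resulting constant field.

Otherwise $h^*(X\given\Sigma)=\infty$, and by Lemma \ref{lem:basic}(i) this persists when finitely many sets are adjoined to $\Sigma$. By the first case we can choose sets $B_0,B_1,\ldots$ such that $B_k$ is a sample of the constant $1/2$ over $\Sigma[B_0,\ldots,B_{k-1}]$. Successive conditioning shows that $x\mapsto(1_{B_k}(x))_{k\in\N}$ is $G$-Bernoulli over $\Sigma$, with law the fair product measure on $\{0,1\}^\N$. Compose it with a map that carries this measure to $\lambda$.
\end{proof}

Theorem \ref{thm:intro} is the case in which the action is free and $\Sigma$ is trivial.

\section{Perturbative and non-ergodic versions} \label{sec:further}

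The distance between two partitions is
$$d_\mu(\alpha,\xi)=\sum_i\mu(\{\alpha=i\}\symd\{\xi=i\})=2\mu(\alpha\ne\xi).$$

\begin{thm}[The perturbative factor theorem] \label{thm:pert}
For all $M,\epsilon>0$ there is $\delta(M,\epsilon)>0$, depending on nothing else, for which the following holds. Let $G\acts(X,\mu)$ and $\Sigma$ be as in Theorem \ref{thm:main}, let $p$ be a probability vector with $\sH(p)\le h_G(X,\mu\given\Sigma)$, and let $\xi$ be a partition. If $\sH(p)\le M$ and
\begin{equation} \label{eqn:def}
|\dist(\xi)-p|+|\sH(\xi)-\sH(p)|+|h_G(\xi\given\Sigma)-\sH(p)|<\delta(M,\epsilon),
\end{equation}
then some partition $\alpha$ with $d_\mu(\alpha,\xi)<\epsilon$ is $G$-Bernoulli over $\Sigma$ with law $p$.
\end{thm}

Here we use the sub-additivity of Rokhlin entropy, due to Alpeev and Seward \cite{AS21} in the generality recalled in \cite[Section 2]{S20}. For any $G$-invariant $\sigma$-algebra $\mathcal{G}$ and any collections of sets $\xi$ and $\zeta$, it states that
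\begin{equation} \label{eqn:subadd}
h_G(\xi\given\mathcal{G})\le h_G(\zeta\given\mathcal{G})+h_G(\xi\given\mathcal{G}[\zeta]).
\end{equation}

\begin{lem} \label{lem:pastent}
In the setting of Section \ref{sec:past}, $h_G(\xi\given\cF)\le\sH(\xi\given\sP)$.
\end{lem}

\begin{proof}
By (\ref{eqn:subadd}) and (\ref{eqn:trace}),
$$h_G(\xi\given\cF)\le\sum_{j<2^n}\sH\Big(\xi\res\{f_n=j\}\;\Big|\;\cF\big[\xi\res\{f_n<j\}\big]\Big)=\sH(\xi\given\sP_n).$$
Now let $n\to\infty$.
\end{proof}

We first treat finite alphabets. Reading $\xi$ on most of the space nearly settles the labels there, and the unread part leaves enough entropy to finish.

\begin{lem} \label{lem:finpert}
For every $k\ge2$ and $0<\theta<1/2$ there is $0<\delta\le\theta$ with the following property. Let the probability vector $p$ and the partition $\xi$ use only the symbols $0,\ldots,k-1$, and suppose that $p_0=\max_ip_i$ and
$$\sH(p)<h_G(X,\mu\given\Sigma),\qquad|\dist(\xi)-p|<\delta,\qquad\sH(\xi)-h_G(\xi\given\Sigma)<\delta.$$
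Then $p$ has a sample $\alpha$ over $\Sigma$ with $\mu(\alpha\ne\xi)<3\theta$.
\end{lem}

\begin{proof}
If $p_0>1-\theta$, then any sample given by Proposition \ref{prop:grow} will do. So assume that $p_0\le1-\theta$, whence $\sH(p)\ge-\log p_0\ge\theta$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, at a rate depending only on $k$ and $\theta$.

By Lemma \ref{lem:clock} and (\ref{eqn:subadd}), there is a $\sigma$-algebra $\cF=\Sigma[\beta]$ that measures a clock $f$ and satisfies the hypotheses in place of $\Sigma$. Let $r$ be the conditional law of $\xi$ given its past $\sP$ over $\cF$. Lemma \ref{lem:pastent} gives $\sH(\xi)-\sH(\xi\given\sP)<\delta$, so by Pinsker's inequality
\begin{equation} \label{eqn:pinsker}
\int|r-p|\,d\mu\le\sqrt{2\delta}+\delta=o(1).
\end{equation}
Put $S=\{f<1-\theta\}$, $\zeta=\xi\res S$, and $\cF'=\cF[\zeta]$. The law of $\xi$ on $S$ is the average of $r$ over $S$, which is within $o(1)$ of $p$. Hence $\sH(\zeta\given\cF)\le(1-\theta)\sH(p)+o(1)$, and (\ref{eqn:subadd}) gives
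\begin{equation} \label{eqn:reserve}
h^*(X\given\cF')\ge h_G(X,\mu\given\cF')\ge\sH(p)-\sH(\zeta\given\cF)\ge\theta^2-o(1).
\end{equation}

Apply Lemma \ref{lem:read} to $\xi$ and the constant field $p$, and overwrite both fields by $e_0$ outside $S$. We obtain $a\sh{\cF}q$, where $a$ equals $p$ on $S$ and $e_0$ elsewhere. On $S$, neither $\xi$ nor the sets $P_{g,i}$ change when $\xi$ is replaced by $\zeta$. So $q$ is $\cF'$-measurable.

Define a field $b$ by $b_j(x)=q_{\zeta(x)+j}(x)$ for $0\le j<k$, with addition modulo $k$. Lemma \ref{lem:read}(iii) and (\ref{eqn:pinsker}) give $\int b_0\,d\mu=1-o(1)$, and so $\sH(\int b\,d\mu)=o(1)$. For small $\delta$, (\ref{eqn:reserve}) and Proposition \ref{prop:grow} therefore provide a sample $\gamma$ of $b$ over $\cF'$. By Lemma \ref{lem:rules}, $\alpha_0=\zeta+\gamma\pmod k$ is a sample of $q$ over $\cF'$, and hence a sample of $a$ over $\cF$. It satisfies $\mu(\alpha_0\ne\xi)\le\theta+o(1)$.

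Since $a\preceq p$, Proposition \ref{prop:grow} extends $\alpha_0$ to a sample $\alpha$ of $p$ over $\cF$, and hence over $\Sigma$. We have $\mu(\alpha\ne\alpha_0)=\int a_0\,d\mu-p_0\le\theta$. Thus $\mu(\alpha\ne\xi)\le2\theta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
Put $\theta=\min(\epsilon/12,1/4)$, choose $k$ with $M<\theta\log k$, and let $\delta=\delta(M,\epsilon)$ be given by Lemma \ref{lem:finpert}. By Lemma \ref{lem:clock} and (\ref{eqn:subadd}), adjoining $\cS$ to $\Sigma$ does not change $h_G(\cdot\given\Sigma)$, so we may assume that $\cS\subseteq\Sigma$. Permute finitely many symbols so that $p_0\ge\cdots\ge p_{k-1}\ge p_i$ for all $i\ge k$. If $p=e_0$, take $\alpha\equiv0$. So assume that $p\ne e_0$.

For $i\ge k$ we have $p_i\le1/k$, and therefore $\sum_{i\ge k}p_i\le M/\log k<\theta$. Form $\xi'$ and $\tilde p$ from $\xi$ and $p$ by merging all symbols $i\ge k$ into $0$. Then $\mu(\xi'\ne\xi)<2\theta$. By (\ref{eqn:subadd}) we have $h_G(\xi\given\Sigma)\le h_G(\xi'\given\Sigma)+\sH(\xi\given\xi')$, so
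$$\sH(\xi')-h_G(\xi'\given\Sigma)\le\sH(\xi)-h_G(\xi\given\Sigma)<\delta.$$
Let $p'=(1-t)\tilde p+te_0$, where $t>0$ is a rational number so small that $|\dist(\xi')-p'|<\delta$ and $p'_0-p_0<\theta$. Then $p'\preceq p$ and $p'\ne p$, so $\sH(p')<\sH(p)$ by Lemma \ref{lem:gibbs}.

Lemma \ref{lem:finpert} gives a sample $\alpha'$ of $p'$ over $\Sigma$ with $\mu(\alpha'\ne\xi')<3\theta$. Proposition \ref{prop:grow} extends it to a sample $\alpha$ of $p$, and $\mu(\alpha\ne\alpha')=p'_0-p_0<\theta$. Altogether $d_\mu(\alpha,\xi)<12\theta\le\epsilon$.
\end{proof}

Finally, one Borel map can serve all ergodic measures at once. We write $\E_G(X)$ for the standard Borel space of ergodic invariant probability measures of a Borel action.

\begin{thm}[The non-ergodic factor theorem] \label{thm:nonerg}
Let $G\acts X$ be a Borel action on a standard Borel space with all orbits infinite, and let $\Sigma$ be a countably generated $G$-invariant $\sigma$-algebra of Borel sets. Let $L$ be $\N$ or $[0,1]$, and let $\nu\mapsto\lambda_\nu$ be a Borel family of probability measures on $L$ with $\sH(L,\lambda_\nu)\le h_G(X,\nu\given\Sigma)$ for all $\nu\in\E_G(X)$. Then there is a Borel map $\alpha:X\to L$ that, under every $\nu\in\E_G(X)$, is $G$-Bernoulli over $\Sigma$ with law $\lambda_\nu$.

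If $L=\N$, and $M,\epsilon>0$ and a Borel partition $\xi$ are given, then we may also require that $d_\nu(\alpha,\xi)<\epsilon$ whenever $\sH(\lambda_\nu)\le M$ and (\ref{eqn:def}) holds for $\mu=\nu$ and $p=\lambda_\nu$.
\end{thm}

\begin{proof}
We may assume that $\E_G(X)\ne\varnothing$. Call a function or set depending on $\nu$ \emph{uniform} if it is jointly Borel in $(\nu,x)$. Call a $\sigma$-algebra uniform if it comes with a generating sequence of uniform sets, as $\Sigma\vee\cS$ does. The ergodic decomposition theorem \cite{Fa62,Va63} gives a Borel map $x\mapsto\nu_x\in\E_G(X)$ with $\nu(\{x:\nu_x=\nu\})=1$ for every $\nu$. So it suffices to find a uniform solution $\alpha_\nu$ and set $\alpha(x)=\alpha_{\nu_x}(x)$.

The $\nu$-integral of a bounded uniform function is Borel in $\nu$. Its conditional expectation on a uniform $\sigma$-algebra has a uniform version, namely the upper limit of its conditional expectations on the first $n$ generators. Hence, for uniform data, the set of $\nu$ for which $q\sh{\cF}q'$ is Borel. Given countably many uniform candidates and a Borel test, the first candidate that passes is again uniform. We go through the constructions with this in mind. None of our tests will involve Rokhlin entropy.

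\emph{Lemma \ref{lem:clock}.} At each step take the first set in $\cA$ that meets the entropy bound and separates at least one eighth of the remaining pairs. The resulting partition and clock are uniform.

\emph{Proposition \ref{prop:small}.} Once $C\in\cA$, $n$, and the clock are fixed, the construction involves no choices. Indeed, Lemma \ref{lem:read} is a formula, and the output of Lemma \ref{lem:sparse} is the set $\{s_k\to1\}$. The sets $E_k$ occur only in the verification. So each pair $(C,n)$ yields a uniform set, which is the desired sample for those $\nu$ that satisfy the entropy hypothesis.

\emph{Proposition \ref{prop:grow}.} We make the exhaustion explicit. Fix a sequence $(i_t)$ that lists every positive integer infinitely often. Given $\alpha_t$, let $a^t$ be its conditional law given $\Sigma$, and put $i=i_t$. Let $n_t$ be the least $n\geq 4$ such that, for some $C\in\cA$, the preceding construction yields a sample of $(q_i-a^t_i)^+/n$ over $\Sigma[\alpha_t]$. Use the first such $C$, and extend $\alpha_t$ to $\alpha_{t+1}$ as in the proof of Proposition \ref{prop:grow}. If there is no such $n$, set $\alpha_{t+1}=\alpha_t$. The limit $\alpha$ is uniform.

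Fix $\nu$ satisfying the hypotheses of the proposition, so that $\alpha$ is a sample of some $a\preceq q$. Suppose that $a_i\ne q_i$ for some $i\ge1$. As before, $h^*(C\given\Sigma[\alpha])>0$ for some $C\in\cA$. The partition $\alpha_t$ is determined by $\alpha$ and the set $Z_t=\{\alpha_t\ne\alpha\}$, so Lemma \ref{lem:basic}(i) gives
$$h^*(C\given\Sigma[\alpha_t])\ge h^*(C\given\Sigma[\alpha])-\sH(Z_t).$$
Since $\nu(Z_t)\to0$, there is $n$ such that $n_t\le n$ for all large $t$. By (\ref{eqn:gain}), each of infinitely many stages then increases $\nu(\alpha_t\ne0)$ by at least $\frac1n\int(q_i-a_i)^2\,d\nu$. This is impossible, so $a=q$.

\emph{Theorem \ref{thm:main}.} On the Borel set where $\sH(L,\lambda_\nu)<\infty$, the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke95} lets us list the atoms of $\lambda_\nu$ in a Borel way, with a heaviest one first. On its complement the sets $B_k$ are uniform, and we apply the quantile function of $\lambda_\nu$ to $\sum_k2^{-k-1}1_{B_k}$. This proves the first assertion.

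\emph{Theorem \ref{thm:pert}.} Apart from Borel case distinctions and the constructions already treated, the proof chooses only a finitely supported permutation of $\N$, a rational number $t$, and a bound for $\sH(\beta)$, which we may take to be rational. So it produces countably many uniform candidates, and one of them succeeds for each $\nu$ satisfying its hypotheses. Take the first candidate that is a sample of $\lambda_\nu$ over $\Sigma\vee\cS$ at distance less than $\epsilon$ from $\xi$. Where there is none, use the map from the first assertion.
\end{proof}

\end{document}
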